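\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}

\DeclareMathOperator{\Val}{Val}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}
\title{Valuations on complex space forms and Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bernig, conjectured by Fu, the relations between the two standard generators of the algebra of invariant valuations on a complex space form are obtained by inserting Tutte's series into a logarithm. We classify all presentations of this kind, for arbitrary generators and an arbitrary series, in each dimension $n \geq 3$. The series is a weighted count of Tamari intervals, and the weights are read off from the restriction of the generators to a real space form. Fu's conjecture is the case where all weights equal $1$. We also expand the first intrinsic volume as a sum of Fu's relations indexed by planar triangulations, and we extend the presentations to the algebra of dual curvature measures.
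\end{abstract}

\thanks{{\it MSC classification}: 53C65, 05A15}
\maketitle

\section{Statement of the results and background}

Smooth valuations on a manifold can be multiplied \cite{alesker04, alesker_fu}. On a space form, the multiplication table of the invariant valuations carries the same information as the kinematic formulas \cite{bernig_fu_hig, bfs}. This paper is about generators and relations for this algebra in the complex case.

Let $\CP^n_\lambda$ be the complex space form of holomorphic curvature $4\lambda$, and let $\V^n_\lambda$ be the algebra of smooth valuations on it which are invariant under holomorphic isometries. It is generated by a multiple $t$ of the first intrinsic volume and by the Crofton valuation $s$ of complex hyperplanes. Both are compatible with restriction from $\CP^{n+1}_\lambda$ to $\CP^n_\lambda$, and the inverse limit is $\V^\infty_\lambda=\R[[t,s]]$ \cite[Proposition 3.14]{bfs}. We give $t,s,\lambda$ the degrees $1,2,-2$. The flat algebra $\V^n_0=\Val^{\mathrm U(n)}$ was determined by Fu.

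\begin{Theorem}[\cite{fu06}] \label{thm_fu}
Let $f_k(t,s)$ be the part of degree $k$ of $\log(1+t+s)$. Then $\Val^{\mathrm U(n)}=\R[t,s]/(f_{n+1},f_{n+2})$.
\end{Theorem}

The following curved version was conjectured by Fu \cite[Conjecture 6.14]{fu_barcelona} and proved by Bernig.

\begin{Theorem}[\cite{bernig_tutte}] \label{thm_bernig}
Let $\bar f^\lambda_k$ be the part of degree $k$ of $\log(1+t+s+\tau(\lambda))$, where
\begin{displaymath}
\tau(\lambda):=\sum_{i \geq 1} \frac{2(4i+1)!}{(i+1)!(3i+2)!}\lambda^i=\lambda+3\lambda^2+13\lambda^3+68\lambda^4+\ldots
\end{displaymath}
Then $\V^n_\lambda=\R[[t,s]]/(\bar f^\lambda_{n+1},\bar f^\lambda_{n+2})$.
\end{Theorem}

Here and below, $\lambda$ is an indeterminate while homogeneous parts are taken. In a homogeneous series each monomial in $t,s$ comes with a single power of $\lambda$, so a real number can be substituted afterwards.

The coefficients of $\tau$ count planar triangulations \cite{tutte62} as well as intervals in Tamari lattices \cite{chapoton}. The proof in \cite{bernig_tutte} starts from the algebraic equation of $\tau$ and uses differential equations found by computer algebra. Bernig asks there for a direct link between integral geometry and these combinatorial objects, and he points out that even the integrality of the coefficients is unexplained. We give such a link by letting both the generators and the series vary.

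A \emph{Dyck word} of size $i$ is a well-formed word in $i$ opening brackets $\su$ and $i$ closing brackets $\sd$. Let $\ell_a(P)$ be the number of letters $\su$ in the factor of $P$ that begins with the $a$-th $\su$ and ends with the matching $\sd$. The Tamari order on words of the same size is given by
\begin{equation} \label{eq_tamari}
P \leq Q \iff \ell_a(P) \leq \ell_a(Q) \text{ for all } a,
\end{equation}
see \cite{huang_tamari, bfp}. A \emph{Tamari interval} is a pair $P \leq Q$. Given a series $B(z)=1+b_1z+b_2z^2+\ldots \in \R[[z]]$, let $b_P$ be the product of the $b_j$, where $j$ runs through the lengths of the maximal runs of letters $\sd$ in $P$. We put
\begin{align*}
\tau_B(\lambda) & :=\sum_{i \geq 1} \lambda^i \sum_{P \leq Q \text{ of size } i} b_P\\
& =b_1\lambda+(b_2+2b_1^2)\lambda^2+(b_3+7b_1b_2+5b_1^3)\lambda^3+\ldots
\end{align*}
Since $\su^i\sd^i$ is the largest word, the coefficient of $\lambda^i$ is $b_i$ plus a polynomial in $b_1,\ldots,b_{i-1}$. Hence every series without constant term equals $\tau_B$ for exactly one $B$.

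Let $\RP^n_\lambda \subset \CP^n_\lambda$ be a totally real, totally geodesic real space form of dimension $n$. Its algebra of invariant valuations is $\R[t]/(t^{n+1})$, and restriction is the algebra morphism
\begin{equation} \label{eq_real}
t \mapsto t, \qquad s \mapsto \frac{t^2}{4+\lambda t^2},
\end{equation}
compare \cite[Section 4]{bfs}. Our main result says that the weights $b_j$ are determined by this restriction.

\begin{MainTheorem} \label{main_class}
Let $n \geq 3$ and $\lambda \in \R$. Let $T,S$ be any two generators of $\V^n_\lambda$ which vanish on points, and let $\rho$ be any power series without constant term. Write $\rho=\tau_B$, and let $F_k$ be the part of degree $k$ of
\begin{displaymath}
\log(1+T+S+\rho(\lambda)),
\end{displaymath}
where $T,S,\lambda$ are treated as variables of degrees $1,2,-2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\V^n_\lambda=\R[[T,S]]/(F_{n+1},F_{n+2})$, that is, $F_{n+1}$ and $F_{n+2}$ generate the ideal of relations between $T$ and $S$.
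\item[(ii)] $T$ and $S$ extend to elements of $\V^{n+1}_\lambda$ such that $S$ is divisible by $s$ and
\begin{displaymath}
\tfrac14T^2=S+b_1\lambda S^2+b_2\lambda^2S^3+\ldots \quad \text{on } \RP^{n+1}_\lambda.
\end{displaymath}
\item[(iii)] $T$ and $S$ extend to elements of $\V^\infty_\lambda$ for which \textup{(i)} holds in every dimension.
\end{enumerate}
\end{MainTheorem}

By \eqref{eq_real}, the standard generators satisfy $\frac14t^2=s+\lambda s^2+\lambda^2s^3+\ldots$ on every $\RP^n_\lambda$. All weights are thus equal to $1$, so that $\tau_B$ counts each Tamari interval once. This gives Theorem \ref{thm_bernig} and explains its coefficients. Other generators give other numbers. For instance, $T=t$ and $S=-\log(1-\lambda s)/\lambda$ lead to $b_j=1/(j+1)!$, and the coefficients are no longer integers.

The implication from (i) to (ii) fails for $n=2$, as we show at the end of the paper. For the standard generators it yields a sharp converse of Theorem \ref{thm_bernig}.

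\begin{Corollary} \label{cor_unique}
Let $n \geq 3$, $\lambda \neq 0$, $T=t$ and $S=s$. Then \textup{(i)} holds if and only if the first $\lfloor \frac{n-1}{2} \rfloor$ coefficients of $\rho$ are those of $\tau$. In particular, Tutte's series is the only one for which Fu's conjecture holds.
\end{Corollary}

The second result shows that Fu's relations encode triangulations together with the degree of a vertex. By a \emph{triangulation} we mean an isomorphism class of planar triangulations, without loops or multiple edges, of a triangle with labelled corners. The triangle itself is included. If $\Delta$ has $i(\Delta)$ interior vertices, then it consists of $N(\Delta)=2i(\Delta)+1$ triangles. Let $c(\Delta)$ be the number of triangles containing the first corner.

\begin{MainTheorem} \label{main_count}
In $\V^\infty_\lambda$ we have
\begin{displaymath}
t=\sum_\Delta \frac{\lambda^{i(\Delta)}}{(1-\lambda s)^{c(\Delta)}}\, N(\Delta)\, \bar f^\lambda_{N(\Delta)},
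\end{displaymath}
where $\Delta$ runs through all triangulations. More generally, for $k \geq 1$ the same sum over all $k$-tuples of triangulations, with $i,c,N$ extended additively, equals $kf_k\left(t,\frac{s}{1-\lambda s}\right)$. These are the only expansions of these valuations in the $\bar f^\lambda_N$, $N \geq 1$, with coefficients in $\R[[s]]$.
\end{MainTheorem}

The third result is a local version. The local kinematic formulas turn the dual $\mathcal C^{n*}_\lambda$ of the space of invariant curvature measures on $\CP^n_\lambda$ into a commutative algebra, which contains $\V^n_\lambda$ as a subalgebra. Bernig, Fu and Solanes \cite{bfs_dual} described it in terms of the flat valuations. We show that each presentation in Theorem \ref{main_class} extends to this larger algebra, with the same series $\rho$.

\begin{MainTheorem} \label{main_local}
Assume the equivalent conditions of Theorem \ref{main_class}, and let $H_k$ be the part of degree $k$ of $(1+T+S+\rho(\lambda))^{-2}$. Then there is an element $V \in \mathcal C^{n*}_\lambda$ such that $\mathcal C^{n*}_\lambda$ is the quotient of $\R[[T,S,V]]$ by the ideal
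\begin{displaymath}
\left(F_{n+1},\ F_{n+2},\ H_{n-1}V,\ H_nV,\ \left(V+4TSB(\lambda S)-T^3\right)^2\right).
\end{displaymath}
In particular this holds for $T=t$, $S=s$, $\rho=\tau$ and $B(z)=\frac{1}{1-z}$.
\end{MainTheorem}

The proofs do not use Theorem \ref{thm_bernig}, and they need no computer algebra. The main observation is that the recursive decomposition of Tamari intervals amounts to a factorization of $1+T+S+\tau_B(\lambda)$. It turns the insertion of $\tau_B$ into the change of variables $S \mapsto SB(\lambda S)$. The converse then requires the automorphism group of $\Val^{\mathrm U(n)}$, which we determine in Proposition \ref{prop_aut}. This also classifies the isomorphisms $\Val^{\mathrm U(n)} \to \V^n_\lambda$, a family of which was found in \cite{bfs}.

The combinatorial ingredients are known. The encoding of Tamari intervals by labelled trees is a form of the bijection with closed flows due to Chapoton, Ch\^atel and Pons \cite{ccp}. The unweighted functional equation goes back to \cite{chapoton}, see also \cite{bfp}. The weighted trees were enumerated by Chen \cite{chen} under the name of fully parked trees, and a bijective approach to the runs of the lower word is given in \cite{ffn}. We include short proofs of the enumerative statements we need, apart from the bijection with triangulations \cite{bernardi_bonichon}.

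\section{Split automorphisms} \label{sec_split}

Fix $\lambda \in \R$. Write $R:=\R[[t,s]]$ and $\V^n_\lambda=R/I_n$, and set
\begin{displaymath}
\sigma:=\frac{s}{1-\lambda s}, \qquad u:=4\sigma-t^2.
\end{displaymath}
The substitution $t \mapsto t$, $s \mapsto \sigma$ gives an isomorphism $\Val^{\mathrm U(n)} \to \V^n_\lambda$. This is \cite[Proposition 2.1]{bernig_tutte}, a consequence of \cite[Theorem 3.17]{bfs}; its geometric meaning was found in \cite{bfsw}. By Theorem \ref{thm_fu} we thus have
\begin{equation} \label{eq_ideal}
I_n=(f_{n+1}(t,\sigma),f_{n+2}(t,\sigma)).
\end{equation}

We identify $R=\R[[t,\sigma]]$ with the ring of symmetric series in $\R[[x,y]]$ by
\begin{displaymath}
t=x+y, \qquad \sigma=xy.
\end{displaymath}
Then $u=-(x-y)^2$ and $\R[[x,y]]=R \oplus Rx$. With $p_k:=x^k+y^k$ we have $f_k(t,\sigma)=(-1)^{k+1}p_k/k$. Let $W_k \subset R$ be the ideal of series of order at least $k$ in $x,y$.

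\begin{Lemma} \label{lemma_ideal}
$I_n=R \cap (x^{n+1},y^{n+1})$. In other words, a symmetric series lies in $I_n$ if and only if it contains no monomial $x^ay^b$ with $a,b \leq n$.
\end{Lemma}

\proof
One inclusion follows from \eqref{eq_ideal}. By averaging, a symmetric element of $(x^{n+1},y^{n+1})$ can be written as $g(x,y)x^{n+1}+g(y,x)y^{n+1}$. If $g=g_0+g_1x$ with $g_0,g_1 \in R$, this equals $g_0p_{n+1}+g_1p_{n+2}$.
\endproof

Define $\pi,\iota:R \to \R[[t]]$ by the substitutions $(x,y)=(t,0)$ and $(x,y)=(\frac t2,\frac t2)$ respectively. Their kernels are $(\sigma)=(s)$ and $(u)$. Since $\pi(I_n)=(t^{n+1})$, a series $g \in R$ is divisible by $s$ in $\V^n_\lambda$ if and only if $\pi g \in (t^{n+1})$. By \eqref{eq_real}, it vanishes on $\RP^n_\lambda$ if and only if $\iota g \in (t^{n+1})$.

\begin{Definition}
An automorphism of $R$ is \emph{split} if it is the restriction of a substitution
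\begin{displaymath}
x \mapsto x\,a(x,y), \qquad y \mapsto y\,a(y,x),
\end{displaymath}
where $a \in \R[[x,y]]$ is a unit. The image of $(t,\sigma)$ under such an automorphism is called a \emph{split pair}.
\end{Definition}

Split automorphisms form a group. By Lemma \ref{lemma_ideal} they preserve every $I_n$.

\begin{Lemma} \label{lemma_split}
Let $T \in \alpha t+W_2$ with $\alpha \neq 0$, and let $\Sigma \in R$. Then $(T,\Sigma)$ is a split pair if and only if $\pi\Sigma=0$ and $\iota(T^2-4\Sigma)=0$.
\end{Lemma}

\proof
If $X,Y$ are the images of $x,y$ under a substitution as above, then $XY$ vanishes for $y=0$ and $(X-Y)^2$ vanishes for $x=y$. So the conditions are necessary.

Conversely, they imply $\Sigma \in \alpha^2\sigma+W_3$ and $T^2-4\Sigma=(x-y)^2g$, where $g \in R$ has constant term $\alpha^2$. Let $\sqrt g \in R$ have constant term $\alpha$, and put
\begin{displaymath}
X:=\frac{T+(x-y)\sqrt g}{2}, \qquad Y:=\frac{T-(x-y)\sqrt g}{2}.
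\end{displaymath}
Then $X+Y=T$, $XY=\Sigma$ and $Y(x,y)=X(y,x)$. The linear terms of $X,Y$ are $\alpha x,\alpha y$. The prime element $x$ divides $\Sigma$ but not $Y$. Hence $X=xa$ with a unit $a$.
\endproof

We will need the following approximate form of the two conditions:
\begin{equation} \label{eq_approx}
\pi\Sigma \in (t^{m+1}), \qquad \iota(T^2-4\Sigma) \in (t^{m+1}).
\end{equation}

\begin{Lemma} \label{lemma_correction}
Let $T \in \alpha t+W_2$ with $\alpha \neq 0$, let $\Sigma \in R$, and suppose that \eqref{eq_approx} holds for some $m \geq 2$. Then there are $\phi,\psi \in \R[[t]]$ such that
\begin{displaymath}
T':=T-\phi(t)p_m, \qquad \Sigma':=\Sigma-\psi(t)p_{m+1}
\end{displaymath}
form a split pair.
\end{Lemma}

\proof
As $\pi p_{m+1}=t^{m+1}$, we can choose $\psi$ with $\pi\Sigma'=0$. We still have $\iota(T^2-4\Sigma') \in (t^{m+1})$. In particular $4\iota\Sigma'$ has a square root $r=\alpha t+\ldots$ in $\R[[t]]$. Since $\iota T+r$ has order one, $\iota T-r$ is divisible by $t^m$. As $\iota p_m=2(t/2)^m$, we can choose $\phi$ with $\iota T'=r$. Now apply Lemma \ref{lemma_split}.
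\endproof

\begin{Proposition} \label{prop_aut}
For $n \geq 3$, every algebra automorphism of $\V^n_\lambda$ is induced by a split automorphism of $R$.
\end{Proposition}

The proof is given in Section \ref{sec_aut}.

\section{The Tamari factorization}

It is convenient to allow unmatched closing brackets in the lower word of an interval. Consider a word
\begin{displaymath}
P=\sd^{j_0}\su\sd^{j_1}\cdots\su\sd^{j_i}, \qquad j_0,\ldots,j_i \geq 0.
\end{displaymath}
We call $P$ \emph{closed} if each $\su$ has a matching $\sd$. Its size is $|P|:=i$, and its \emph{excess} $e(P):=j_0+\ldots+j_i-i$ is the number of unmatched letters $\sd$. The Dyck words are the closed words of excess $0$. The numbers $\ell_a(P)$, the relation \eqref{eq_tamari} and the weight $b_P=b_{j_0}\cdots b_{j_i}$, with $b_0:=1$, make sense for closed words. Set
\begin{displaymath}
U(\lambda,z):=\sum_{\substack{P \leq Q\\ P \text{ closed},\ Q \text{ Dyck}}} b_P\,\lambda^{|P|}z^{e(P)} \in \R[[\lambda,z]],
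\end{displaymath}
where size $0$ is included. Then $U(0,z)=B(z)$ and $U(\lambda,0)=1+\tau_B(\lambda)$.

\begin{Lemma} \label{lemma_functional}
We have
\begin{equation} \label{eq_functional}
U(\lambda,z)=B(z)+\lambda\, U(\lambda,z)\,\frac{U(\lambda,z)-U(\lambda,0)}{z}.
\end{equation}
\end{Lemma}

\proof
A Dyck word $Q$ of size $i$ is the contour word of a rooted plane tree with $i$ edges. Number its vertices $0,\ldots,i$ in preorder. The subtree at a vertex $a \geq 1$ consists of the vertices $a,\ldots,a'$, where $a':=a+\ell_a(Q)-1$. We encode a word $P$ as above by giving vertex $a$ the label $j_a$. We claim that $P$ is closed and $P \leq Q$ if and only if
\begin{equation} \label{eq_flow}
j_a+\ldots+j_{a'} \geq \ell_a(Q) \quad \text{for all } a \geq 1.
\end{equation}
Let $P_a$ be the factor $\su\sd^{j_a}\cdots\su\sd^{j_{a'}}$ of $P$. Inequality \eqref{eq_flow} says that $P_a$ has at least as many letters $\sd$ as letters $\su$. If so, its first letter is matched within $P_a$, which means $\ell_a(P) \leq \ell_a(Q)$. Conversely, let $P \leq Q$ and $a \leq h \leq a'$. The $h$-th $\su$ is matched within $P_h$, which is a factor of $P_a$ because subtrees are nested. Thus every $\su$ of $P_a$ is matched within $P_a$, and \eqref{eq_flow} follows.

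So $U$ counts labelled trees satisfying \eqref{eq_flow}. Such a tree consists of a root with an arbitrary label $j_0$ and a sequence of trees of the same kind, of excesses $e_1,\ldots,e_r \geq 1$, each attached by a new edge. Its excess is $j_0+\sum_h (e_h-1)$. Therefore
\begin{displaymath}
U(\lambda,z)=B(z)\sum_{r \geq 0}\left(\lambda\,\frac{U(\lambda,z)-U(\lambda,0)}{z}\right)^r,
\end{displaymath}
which is equivalent to \eqref{eq_functional}.
\endproof

In the next proposition $T,S,\lambda$ are variables of degrees $1,2,-2$, and $F_k,H_k$ are formed with $\rho=\tau_B$. We abbreviate
\begin{displaymath}
U:=U(\lambda,\lambda S), \qquad \Sigma:=SB(\lambda S),
\end{displaymath}
and write $[g]_k$ for the part of degree $k$ of a series $g$. Note that $\Sigma$ is homogeneous of degree $2$, that $U$ only has parts of degrees $0,-2,-4,\ldots$, and that $[U]_0=B(\lambda S)$. Let $q_k(t,s)$ be the part of degree $k$ of $(1+t+s)^{-2}$.

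\begin{Proposition} \label{prop_factor}
We have
\begin{equation} \label{eq_factor}
1+T+S+\tau_B(\lambda)=U\cdot\left(1+\frac TU+\frac{\Sigma}{U^2}\right).
\end{equation}
For each real value of $\lambda$ and each $k \geq 1$, the following ideals of $\R[[T,S]]$ agree:
\begin{align*}
(F_k,F_{k+1}) & =(f_k(T,\Sigma),f_{k+1}(T,\Sigma)),\\
(H_k,H_{k+1}) & =(q_k(T,\Sigma),q_{k+1}(T,\Sigma)).
\end{align*}
\end{Proposition}

\proof
Substituting $z=\lambda S$ in \eqref{eq_functional} and multiplying by $S/U$ gives
\begin{displaymath}
S=\frac{\Sigma}{U}+U-1-\tau_B(\lambda),
\end{displaymath}
which is \eqref{eq_factor}. Since $f_m$ and $q_m$ are homogeneous, it follows that
\begin{align}
\log(1+T+S+\tau_B) & =\log U+\sum_{m \geq 1}f_m(T,\Sigma)U^{-m}, \label{eq_log}\\
(1+T+S+\tau_B)^{-2} & =\sum_{m \geq 0}q_m(T,\Sigma)U^{-m-2}. \nonumber
\end{align}
The series $\log U$ has no part of positive degree. Hence
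\begin{align*}
F_k & =\sum_{i \geq 0}[U^{-k-2i}]_{-2i}\,f_{k+2i}(T,\Sigma),\\
H_k & =\sum_{i \geq 0}[U^{-k-2i-2}]_{-2i}\,q_{k+2i}(T,\Sigma).
\end{align*}
Now give $\lambda$ a real value. The coefficients with $i=0$ are powers of $B(\lambda S)$ and thus units. Applying the Euler operator to the defining series of $f_m$ and $q_m$ gives, for $m \geq 3$,
\begin{equation} \label{eq_recursion}
\begin{aligned}
mf_m+(m-1)tf_{m-1}+(m-2)sf_{m-2} & =0,\\
mq_m+(m+1)tq_{m-1}+(m+2)sq_{m-2} & =0.
\end{aligned}
\end{equation}
Let $\mathfrak a:=(f_k(T,\Sigma),f_{k+1}(T,\Sigma))$ and $\mathfrak m:=(T,S)$. By \eqref{eq_recursion}, $f_m(T,\Sigma) \in \mathfrak m\mathfrak a$ for $m \geq k+2$. As ideals in $\R[[T,S]]$ are closed, $F_k$ and $F_{k+1}$ are congruent modulo $\mathfrak m\mathfrak a$ to unit multiples of the two generators of $\mathfrak a$. By Nakayama's lemma they generate $\mathfrak a$. The same argument applies to $H_k,H_{k+1}$.
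\endproof

The factorization also gives the coefficients of $\tau_B$. The argument is the quadratic method of Tutte and Brown; compare the parametrization in \cite{chen}.

\begin{Lemma} \label{lemma_closed}
For $i \geq 1$, the coefficient of $\lambda^i$ in $\tau_B$ is the coefficient of $z^i$ in
\begin{displaymath}
\frac{1}{(i+1)(2i+1)}\cdot\frac{(B(z)+zB'(z))^{2i+2}}{B(z)^{i+1}}.
\end{displaymath}
In particular, $\tau_B=\tau$ if $B(z)=\frac{1}{1-z}$.
\end{Lemma}

\proof
Put $S=r^2$ and $g:=r\sqrt{B(\lambda r^2)}$. By \eqref{eq_factor} we have
\begin{displaymath}
1+\tau_B+r^2-2g=\frac{(U-g)^2}{U} \quad \text{in } \R[r][[\lambda]].
\end{displaymath}
Since $U-g \equiv 1-r$ modulo $\lambda$, the series $U-g$ has a zero $r_0 \in 1+\lambda\R[[\lambda]]$. This is a double zero of the left hand side. With $\lambda=\mu^2$, $\gamma(\zeta):=\zeta\sqrt{B(\zeta^2)}$ and $\zeta_0:=\mu r_0$, this means
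\begin{displaymath}
\mu^2(1+\tau_B(\mu^2))=2\mu\gamma(\zeta_0)-\zeta_0^2, \qquad \zeta_0=\mu\gamma'(\zeta_0).
\end{displaymath}
Hence the derivative of $\mu^2(1+\tau_B(\mu^2))$ is $2\gamma(\zeta_0)$. By Lagrange inversion, the coefficient of $\mu^{2i+1}$ in $\gamma(\zeta_0)$ is the coefficient of $\zeta^{2i}$ in $\frac{1}{2i+1}\gamma'(\zeta)^{2i+2}$. As $\gamma'(\zeta)^2=(B+zB')^2/B$ for $z=\zeta^2$, the formula follows.

If $B=\frac{1}{1-z}$, then $(B+zB')^2/B=(1-z)^{-3}$, and we obtain
\begin{displaymath}
\frac{1}{(i+1)(2i+1)}\binom{4i+2}{i}=\frac{2(4i+1)!}{(i+1)!(3i+2)!}.
\end{displaymath}
\endproof

\proof[Proof of Theorem \ref{main_class}]
Put $\Sigma:=SB(\lambda S) \in \V^n_\lambda$. The substitution $S \mapsto SB(\lambda S)$ is invertible, so $T,\Sigma$ also generate $\V^n_\lambda$, and extending $S$ is equivalent to extending $\Sigma$. We show that each of (i), (ii), (iii) is equivalent to the condition
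\begin{enumerate}
\item[($*$)] $(T,\Sigma)$ lifts to a split pair in $R$.
\end{enumerate}

Assume ($*$), and use the same letters for the lifts. Then $R=\R[[T,\Sigma]]=\R[[T,S]]$. Split automorphisms preserve each $I_m$, so \eqref{eq_ideal} and Proposition \ref{prop_factor} give
\begin{displaymath}
I_m=(f_{m+1}(T,\Sigma),f_{m+2}(T,\Sigma))=(F_{m+1},F_{m+2})
\end{displaymath}
for all $m$. This is (iii), and (iii) contains (i). Lemma \ref{lemma_split} gives (ii).

Assume (i). By Proposition \ref{prop_factor}, $f_{n+1}(T,\Sigma)=f_{n+2}(T,\Sigma)=0$. Hence $t \mapsto T$, $\sigma \mapsto \Sigma$ defines an endomorphism of $\V^n_\lambda$. It is onto, and thus an automorphism of this finite-dimensional algebra. Proposition \ref{prop_aut} gives ($*$).

Assume (ii), and lift the extensions to $R$. Then \eqref{eq_approx} holds with $m=n+1$. In particular $\Sigma \in W_2$. Since $T,\Sigma$ generate $\V^n_\lambda$, we must have $T \in \alpha t+W_2$ with $\alpha \neq 0$. As $p_{n+1},p_{n+2} \in I_n$, Lemma \ref{lemma_correction} gives ($*$).
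\endproof

\proof[Proof of Corollary \ref{cor_unique}]
Any lifts of $t,s \in \V^n_\lambda$ to $R$ satisfy $T \in t+W_{n+1}$ and $S \in s+\epsilon p_{n+1}+W_{n+2}$ for some $\epsilon \in \R$. The lift $S$ is divisible by $s$ in $\V^{n+1}_\lambda$ exactly when $\epsilon=0$. In this case
\begin{displaymath}
\iota\left(\tfrac14T^2-SB(\lambda S)\right) \equiv \sum_{j \geq 1}(1-b_j)\lambda^j(\iota s)^{j+1} \mod t^{n+2}.
\end{displaymath}
As $\iota s$ has order $2$, condition (ii) holds if and only if $b_j=1$ whenever $2j+2 \leq n+1$. The claim follows from Lemma \ref{lemma_closed} and the triangularity of the map $B \mapsto \tau_B$.
\endproof

\proof[Proof of Theorem \ref{main_count}]
We work with the variables of Proposition \ref{prop_factor}. Let $E$ be the derivation which multiplies the part of degree $k$ by $k$. By \eqref{eq_log},
\begin{multline*}
U^kE\log(1+T+S+\tau_B)\\
=U^{k-1}EU+\sum_{m \geq 1}mf_m(T,\Sigma)\left(U^{k-m}-U^{k-m-1}EU\right).
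\end{multline*}
We take the part of degree $k \geq 1$. The first term on the right does not contribute. For $m \neq k$ the expression in parentheses is $U^{k-m}-\frac{1}{k-m}E(U^{k-m})$, whose part of degree $k-m$ vanishes. For $m=k$ it is $1-E\log U$, whose part of degree $0$ is $1$. Therefore
\begin{equation} \label{eq_inversion}
kf_k(T,\Sigma)=\sum_{i \geq 0}[U^k]_{-2i}\,(k+2i)F_{k+2i}.
\end{equation}

Now let $T=t$, $S=s$ and $B=\frac{1}{1-z}$, so that $F_k=\bar f^\lambda_k$. For a Dyck word $P$, let $c(P)$ be the number of its prefixes which are Dyck words, including the empty one. Every closed word arises in a unique way from a Dyck word $P$ by inserting letters $\sd$ at these $c(P)$ places, and this does not change the numbers $\ell_a$. Hence
\begin{displaymath}
U(\lambda,z)=\sum_{P \leq Q \text{ Dyck}}\frac{\lambda^{|P|}}{(1-z)^{c(P)}}.
\end{displaymath}
Bernardi and Bonichon \cite[Section 4]{bernardi_bonichon} constructed a bijection between Tamari intervals $P \leq Q$ of size $i$ and triangulations $\Delta$ with $i$ interior vertices. In it, $P$ is the contour word of the first tree of the minimal realizer of $\Delta$. This tree is rooted at the first corner and contains all interior edges at that corner. So $c(P)$ and $c(\Delta)$ both exceed the number of these edges by one, and
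\begin{displaymath}
U=\sum_\Delta\frac{\lambda^{i(\Delta)}}{(1-\lambda s)^{c(\Delta)}}.
\end{displaymath}
A $k$-tuple of triangulations with $i$ interior vertices in total has $k+2i$ triangles. Thus \eqref{eq_inversion} is the stated expansion.

For uniqueness, suppose that $\sum_N a_N(s)\bar f^\lambda_N=0$ with some $a_N \neq 0$. After division by a power of $s$ we may assume that some $a_N(0) \neq 0$. Setting $s=0$ gives a contradiction, since $\bar f^\lambda_N(t,0)$ has order exactly $N$.
\endproof

\section{Dual curvature measures}

We use the following result of Bernig, Fu and Solanes. It is stated there with complex coefficients, but the generators are real. Our $q_k$ differs from theirs by a sign.

\begin{Theorem}[{\cite[Theorem 1.2, Proposition 4.2]{bfs_dual}}] \label{thm_dual}
The algebra $\mathcal C^{n*}_\lambda$ has generators $t_0,s,v_0$ of degrees $1,2,3$. With $w_0:=v_0+t_0(4s-t_0^2)$, the ideal of relations is generated by
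\begin{displaymath}
f_{n+1}(t_0,s),\quad f_{n+2}(t_0,s),\quad q_{n-1}(t_0,s)v_0,\quad q_n(t_0,s)v_0,\quad w_0^2.
\end{displaymath}
The embedding $\V^n_\lambda \subset \mathcal C^{n*}_\lambda$ identifies the two elements called $s$, and
\begin{displaymath}
t\sqrt{1-\lambda s}=t_0+\frac{\lambda}{4(1-\lambda s)}w_0.
\end{displaymath}
\end{Theorem}

We first collect some identities for the polynomials $q_k$, which were introduced by Wannerer \cite{wannerer}; similar identities appear in \cite{bfs_dual}. In the next two lemmas all polynomials are evaluated at $(t,\sigma)$. Let $h_k$ be the part of degree $k$ of $(1+t+\sigma)^{-1}$, and put $D_j:=x^j\partial_x+y^j\partial_y$ for $j=1,2$.

\begin{Lemma} \label{lemma_identities}
For $k \geq 0$ we have
\begin{align}
(k+3)h_{k+1} & =2q_{k+1}+tq_k, \label{eq_h}\\
D_2q_k & =-2tq_k-(k+1)q_{k+1}, \label{eq_d2}\\
u\,\partial_tq_k & =3tq_k+(k+1)(k+3)h_{k+1}. \label{eq_dt}
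\end{align}
Moreover, $uh_{k+1}$ and $u^2q_k$ belong to $I_{k+1}$.
\end{Lemma}

\proof
Let $h:=\frac{1}{(1+x)(1+y)}$ and $q:=h^2$. Equations \eqref{eq_h} and \eqref{eq_d2} are the parts of degree $k+1$ of $(D_1+2)h=(2+t)q$ and $D_2q=-2tq-D_1q$. The derivations $u\partial_t$ and $tD_1-2D_2$ agree on $t$ and $\sigma$, so \eqref{eq_dt} follows from the first two equations. Finally,
\begin{align*}
(x-y)h & =\frac{1}{1+y}-\frac{1}{1+x},\\
(x-y)^3q & =\frac{x-y}{(1+x)^2}+\frac{x-y}{(1+y)^2}-\frac{2}{1+y}+\frac{2}{1+x}.
\end{align*}
Hence $(x-y)h_{k+1}$ and $(x-y)^3q_k$ lie in $(x^{k+2},y^{k+2})$, and Lemma \ref{lemma_ideal} applies.
\endproof

Let $J:=(q_{n-1},q_n) \subset R$. By \eqref{eq_recursion}, it contains all $q_k$ with $k \geq n-1$.

\begin{Lemma} \label{lemma_j}
Every split automorphism $\Psi$ satisfies $\Psi(J)=J$.
\end{Lemma}

\proof
This is clear for the scalings $(x,y) \mapsto (\alpha x,\alpha y)$. We may therefore assume that $\Psi$, as an automorphism of $\R[[x,y]]$, is tangent to the identity. Then $D:=\log\Psi$ is a derivation which raises the order, preserves the ideal $(x)$, and commutes with the exchange of $x$ and $y$. Writing $Dx=x(g_0+g_1x)$ with $g_0,g_1 \in R$, we get $D=g_0D_1+g_1D_2$. By \eqref{eq_d2} and $D_1q_k=kq_k$, the ideal $J$ is stable under $D$, and hence under $\exp(\pm D)$.
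\endproof

The next lemma is closely related to the isomorphism between the modules of curvature measures in \cite{bfsw}.

\begin{Lemma} \label{lemma_transfer}
There is an element $v \in \mathcal C^{n*}_\lambda$ such that, as algebras over $R$,
\begin{displaymath}
\mathcal C^{n*}_\lambda=R[[v]]/\left(I_n,\ Jv,\ (v+tu)^2\right).
\end{displaymath}
\end{Lemma}

\proof
In this proof $f_k,h_k,q_k$ are evaluated at $(t_0,s)$, and $u_0:=4s-t_0^2$. Define a derivation of $\R[t_0,s,v_0]$ by
\begin{displaymath}
\delta t_0=w_0, \qquad \delta s=0, \qquad \delta v_0=3t_0^2w_0.
\end{displaymath}
Then $\delta w_0=4sw_0$. We claim that $\delta$ preserves the ideal of relations in Theorem \ref{thm_dual}. Write $\equiv$ for congruence modulo this ideal. Clearly $\delta(w_0^2) \equiv 0$. Let $k \geq n-1$. By \eqref{eq_h} we have $v_0h_{k+1} \equiv 0$, so the last statement of Lemma \ref{lemma_identities} gives
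\begin{displaymath}
\delta f_{k+2}=w_0h_{k+1} \equiv t_0u_0h_{k+1} \equiv 0.
\end{displaymath}
Using $w_0v_0 \equiv -t_0u_0w_0$ and \eqref{eq_dt}, we then get
\begin{displaymath}
\delta(q_kv_0) \equiv -t_0w_0\left(u_0\,\partial_{t_0}q_k-3t_0q_k\right)=-(k+1)(k+3)t_0w_0h_{k+1} \equiv 0.
\end{displaymath}

Thus $\delta$ acts on $\mathcal C^{n*}_\lambda$, and it raises degrees by $2$. With $\theta:=-\frac{\log(1-\lambda s)}{4s} \in \R[[s]]$, the map $\exp(\theta\delta)$ is an automorphism. It fixes $s$ and sends $t_0$ to
\begin{displaymath}
t_0+\frac{e^{4s\theta}-1}{4s}w_0=t_0+\frac{\lambda}{4(1-\lambda s)}w_0=\kappa t, \qquad \kappa:=\sqrt{1-\lambda s}.
\end{displaymath}
Write the image of $v_0$ as $\kappa^3v$. Then the presentation of Theorem \ref{thm_dual} also holds for the generators $\kappa t$, $s=\kappa^2\sigma$ and $\kappa^3v$. Its relations are homogeneous and $\kappa$ is a unit, so the powers of $\kappa$ can be dropped.
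\endproof

\proof[Proof of Theorem \ref{main_local}]
By condition ($*$) in the proof of Theorem \ref{main_class}, there is a split automorphism $\Psi$ such that $\Psi(t)$ and $\Psi(\sigma)$ lift $T$ and $SB(\lambda S)$. For these lifts we have $R=\R[[T,S]]$ and $I_n=(F_{n+1},F_{n+2})$. Lemma \ref{lemma_j} and Proposition \ref{prop_factor} give $J=(H_{n-1},H_n)$.

The element $\Psi(u)$ is a unit multiple of $u$, and in $R/(u)=\R[[t]]$ the element $\Psi(t)$ is a unit multiple of $t$. Hence
\begin{displaymath}
4TSB(\lambda S)-T^3=\Psi(tu)=\epsilon\, tu+\eta\, u^2
\end{displaymath}
with $\epsilon,\eta \in R$ and $\epsilon$ a unit. Put $V:=\epsilon v-\eta u^2$. Then $R[[V]]=R[[v]]$ and $V+\Psi(tu)=\epsilon(v+tu)$. By Lemma \ref{lemma_identities} we have $u^2J \subset I_n$, so that $(I_n,JV)=(I_n,Jv)$. The theorem now follows from Lemma \ref{lemma_transfer}.
\endproof

\section{Proof of Proposition \ref{prop_aut}} \label{sec_aut}

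Let $n \geq 3$. Fix an automorphism of $R/I_n$, and let $T,\Sigma \in W_1$ be lifts of the images of $t,\sigma$. We first determine their leading terms.

\begin{Lemma} \label{lemma_leading}
There is $\alpha \neq 0$ with $T \in \alpha t+W_2$ and $\Sigma \in \alpha^2\sigma+W_3$.
\end{Lemma}

\proof
By Lemma \ref{lemma_ideal}, $\sigma^{n+1} \in I_n$ and $t^{n+1} \notin I_n$. Thus $\Sigma^{n+1} \in I_n$, and looking at the part of degree $n+1$ we find $\Sigma \in W_2$. Surjectivity then forces $T \in \alpha t+W_2$ with $\alpha \neq 0$. After a scaling we may assume $\alpha=1$.

Lemma \ref{lemma_ideal} also shows that $W_{2n+1} \subset I_n$, that $t^{2n} \notin I_n$, and that in $R/I_n$
\begin{displaymath}
\sigma^jt^{2n-2j}=m_jt^{2n}, \qquad m_j:=\binom{2n-2j}{n-j}\binom{2n}{n}^{-1}, \quad 0 \leq j \leq n.
\end{displaymath}
Put $\omega:=\sigma-m_1t^2$. Then $\omega t^{2n-2}=0$. Using $\frac{m_{j+1}}{m_j}=\frac{n-j}{2(2n-2j-1)}$ we find
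\begin{displaymath}
\omega^3t^{2n-6}=(m_3-3m_1m_2+2m_1^3)\,t^{2n}=\frac{n(2n+1)}{4(2n-1)^3(2n-3)(2n-5)}\,t^{2n} \neq 0.
\end{displaymath}
The automorphism fixes $t^{2n}$ and maps $\omega$ into $\beta\omega+\beta't^2+W_3$ for some $\beta,\beta' \in \R$. Applying it to the first relation gives $\beta'=0$, and the second one gives $\beta^3=1$. Hence $\Sigma \in \sigma+W_3$.
\endproof

\proof[Proof of Proposition \ref{prop_aut}]
Scalings are split, so we may assume $T \in t+W_2$ and $\Sigma \in \sigma+W_3$. Then \eqref{eq_approx} holds with $m=2$. We will raise $m$ step by step up to $n+1$.

Suppose that \eqref{eq_approx} holds for some $m$ with $2 \leq m \leq n$. By Lemma \ref{lemma_correction},
\begin{displaymath}
T=T'+\phi(t)p_m, \qquad \Sigma=\Sigma'+\psi(t)p_{m+1}
\end{displaymath}
with a split pair $(T',\Sigma')$. Let $\phi_0,\psi_0$ be the constant terms of $\phi,\psi$. For $k \in \{n+1,n+2\}$, both $f_k(T,\Sigma)$ and $f_k(T',\Sigma')$ lie in $I_n$. The two partial derivatives of $f_k$ are $h_{k-1}$ and $h_{k-2}$. Hence
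\begin{displaymath}
f_k(T,\Sigma)-f_k(T',\Sigma') \in \phi_0p_mh_{k-1}+\psi_0p_{m+1}h_{k-2}+W_{k+m}.
\end{displaymath}
It follows from Lemma \ref{lemma_ideal} that $I_n$ contains the parts of degrees $n+m$ and $n+m+1$ of
\begin{displaymath}
K:=\frac{\phi_0(x^m+y^m)+\psi_0(x^{m+1}+y^{m+1})}{(1+x)(1+y)}.
\end{displaymath}

Let $m<n$. Up to sign, the coefficients of $x^ny^m$ and $x^ny^{m+1}$ in $K$ are $2\phi_0-\psi_0$ and $2\phi_0-2\psi_0$. Both vanish by Lemma \ref{lemma_ideal}, so $\phi_0=\psi_0=0$. Then $T-T' \in W_{m+1}$ and $\Sigma-\Sigma' \in W_{m+2}$, and \eqref{eq_approx} holds with $m+1$ in place of $m$.

Let $m=n$. The coefficient of $x^ny^n$ in $K$ is $\pm2\phi_0$, so $\phi_0=0$ and $T-T' \in W_{n+1}$. Since $p_{n+1} \in I_n$, we may replace the lift $\Sigma$ by $\Sigma'$. After this change, \eqref{eq_approx} holds with $m=n+1$.

A last application of Lemma \ref{lemma_correction} turns $(T,\Sigma)$ into a split pair by subtracting multiples of $p_{n+1}$ and $p_{n+2}$. This does not change the classes of $T$ and $\Sigma$ modulo $I_n$.
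\endproof

The case $n=2$ is a true exception. There $t \mapsto t$, $\sigma \mapsto \frac23t^2-\sigma$ is an automorphism of $\V^2_\lambda$: it changes the sign of $p_3$ and preserves the coefficient of $x^2y^2$ in every element of degree $4$. So $T=t$, $S=\frac23t^2-\sigma$ and $\rho=0$ satisfy condition (i) of Theorem \ref{main_class}, although $S$ is not divisible by $s$.

\begin{thebibliography}{99}

\bibitem{alesker04}
S.~Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. \textbf{14} (2004), 1--26.

\bibitem{alesker_fu}
S.~Alesker and J.~H.~G. Fu, \emph{Theory of valuations on manifolds, III. Multiplicative structure in the general case}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1951--1981.

\bibitem{bernardi_bonichon}
O.~Bernardi and N.~Bonichon, \emph{Intervals in Catalan lattices and realizers of triangulations}, J. Combin. Theory Ser. A \textbf{116} (2009), 55--75.

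\bibitem{bernig_tutte}
A.~Bernig, \emph{Unitarily invariant valuations and Tutte's sequence}, Proc. Amer. Math. Soc. \textbf{149} (2021), 829--841.

\bibitem{bernig_fu_hig}
A.~Bernig and J.~H.~G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.

\bibitem{bfs}
A.~Bernig, J.~H.~G. Fu and G.~Solanes, \emph{Integral geometry of complex space forms}, Geom. Funct. Anal. \textbf{24} (2014), 403--492.

\bibitem{bfs_dual}
A.~Bernig, J.~H.~G. Fu and G.~Solanes, \emph{Dual curvature measures in Hermitian integral geometry}, in: Analytic aspects of convexity, Springer INdAM Ser. \textbf{25}, Springer, 2018, 1--17. Numbering as in arXiv:1702.02176.

\bibitem{bfsw}
A.~Bernig, J.~H.~G. Fu, G.~Solanes and T.~Wannerer, \emph{The Weyl tube theorem for K\"ahler manifolds}, arXiv:2209.05806.

\bibitem{bfp}
M.~Bousquet-M\'elou, \'E.~Fusy and L.-F. Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 31.

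\bibitem{chapoton}
F.~Chapoton, \emph{Sur le nombre d'intervalles dans les treillis de Tamari}, S\'em. Lothar. Combin. \textbf{55} (2006), Art. B55f.

\bibitem{ccp}
F.~Chapoton, G.~Ch\^atel and V.~Pons, \emph{Two bijections on Tamari intervals}, arXiv:1311.4382.

\bibitem{chen}
L.~Chen, \emph{Enumeration of fully parked trees}, arXiv:2103.15770.

\bibitem{ffn}
W.~Fang, \'E.~Fusy and P.~Nadeau, \emph{Tamari intervals and blossoming trees}, arXiv:2312.13159.

\bibitem{fu06}
J.~H.~G. Fu, \emph{Structure of the unitary valuation algebra}, J. Differential Geom. \textbf{72} (2006), 509--533.

\bibitem{fu_barcelona}
J.~H.~G. Fu, \emph{Algebraic integral geometry}, in: Integral geometry and valuations, Adv. Courses Math. CRM Barcelona, Birkh\"auser, 2014, 47--112.

\bibitem{huang_tamari}
S.~Huang and D.~Tamari, \emph{Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law}, J. Combin. Theory Ser. A \textbf{13} (1972), 7--13.

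\bibitem{tutte62}
W.~T. Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\bibitem{wannerer}
T.~Wannerer, \emph{The module of unitarily invariant area measures}, J. Differential Geom. \textbf{96} (2014), 141--182.

\end{thebibliography}

\end{document}
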